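\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sub}{\mathsf{sub}}
\newcommand{\homp}{\mathsf{hom}}
\newcommand{\wdt}{\operatorname{wd}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Symmetric circuits for subgraph polynomials:\\
nearly flat patterns are the only easy ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subgraph polynomial of a bipartite graph $A$ on $n+n$ vertices is the generating function of the copies of $A$ in $K_{n,n}$. For a perfect matching, it is the permanent. Dawar, Pago, and Seppelt asked which of these polynomials have polynomial-size circuits that are symmetric under row and column permutations. They answered the question for patterns of sublinear size, where the criterion is bounded vertex-cover number.

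We answer it for all patterns. Call a matrix \emph{flat} if its rows are all equal or its columns are all equal, and let $\rho$ be the least number of rows and columns whose deletion makes the biadjacency matrix of $A$ flat. For bounded $\rho$, there are symmetric circuits of polynomial size. In general, every symmetric circuit has size $n^{\rho^{\Omega(1)}}$, without any complexity assumption. In particular, every regular pattern other than the empty and the complete one requires size $2^{n^{\Omega(1)}}$.

The usual argument through the homomorphism basis fails for large patterns, because homomorphism polynomials are then linearly dependent. We return instead to the method of Curticapean and Marx [FOCS 2014], which holds most of the pattern in place and controls the unintended ways of completing it.
\end{abstract}

\section{Introduction}

Many of the standard polynomials of algebraic complexity enumerate the copies of one graph in a complete or complete bipartite graph. The permanent and the Hamiltonian cycle polynomial are the best-known examples \cite{Val}. They are believed to require large circuits, but no superpolynomial lower bound is known for them in general. The situation is better for circuits that respect the symmetries of the polynomial: Dawar and Wilsenach \cite{DW} proved that such circuits for the permanent have exponential size.

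In this paper we determine for which graphs a lower bound of this kind holds. We use the framework of Dawar, Pago, and Seppelt \cite{DPS}. A \emph{pattern} is an $n\times m$ matrix $A$ with entries $0$ and $1$, viewed as a spanning subgraph of $K_{n,m}$ that may have isolated vertices. A \emph{copy} of $A$ is a matrix obtained by permuting its rows and columns. The \emph{subgraph polynomial} is
\[
\sub_A=\sum_{B\text{ copy of }A}\ \prod_{i,j}x_{ij}^{B_{ij}}.
\]
A circuit is \emph{symmetric} if every permutation of the rows and columns of the variable matrix extends to an automorphism of the circuit. It is shown in \cite{DPS} that a family of polynomials has symmetric circuits with gate orbits of polynomial size if and only if it consists of linear combinations of homomorphism polynomials of bounded treewidth. We call the least treewidth that suffices for $\sub_A$ the \emph{width} $\wdt(A)$.

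For patterns with a sublinear number of non-isolated vertices, \cite{DPS} shows that small symmetric circuits exist exactly when the vertex-cover number is bounded. The classification of arbitrary patterns is left open there. To our knowledge, only individual families such as the permanent have been classified beyond the sublinear range.

\textbf{Main result.} Large patterns can be easy for new reasons. The all-ones pattern has large vertex-cover number, yet its polynomial is the product of all variables. It is not enough to allow complements either. If half of the rows of $A$ are full and the others are empty, then both $A$ and its complement have large vertex-cover number, but $\sub_A$ is an elementary symmetric polynomial in the row products.

We show that there are no further surprises. A matrix is \emph{flat} if all its rows are equal or all its columns are equal. Let $\rho(A)$ be the minimum number of rows and columns whose deletion leaves a flat matrix.

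\begin{theorem}\label{th:main}
For every class $\mathcal A$ of square patterns, the following are equivalent:
\begin{enumerate}
\item The polynomials $\sub_A$, $A\in\mathcal A$, have symmetric circuits of polynomial size.
\item They have symmetric circuits in which every gate has an orbit of polynomial size.
\item The width is bounded on $\mathcal A$.
\item The parameter $\rho$ is bounded on $\mathcal A$.
\end{enumerate}
Moreover, there is an $\varepsilon>0$ such that, for every $n\times n$ pattern $A$ with $\rho(A)\ge1/\varepsilon$, every symmetric circuit for $\sub_A$ has a gate whose orbit has size at least $n^{\rho(A)^\varepsilon}$.
\end{theorem}

For example, let $A$ be $d$-regular with $1\le d\le n/2$. If deleting fewer than $n/2$ rows and columns leaves a flat matrix, then that matrix is zero. This is impossible, since $A$ contains a perfect matching. Hence $\rho(A)\ge n/2$, and by complementation the same holds for $n/2<d<n$. All these patterns require symmetric circuits of size $2^{n^{\Omega(1)}}$.

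Theorem~\ref{th:main} is derived from the following statement, which also covers rectangular patterns.

\begin{theorem}\label{th:width}
There is a constant $c\ge2$ with the following property. Let $A$ be an $n\times m$ pattern, let $t=\wdt(A)$, and let $\lambda=\log(2nm)$. Then
\[
t-1\le\rho(A)\le(2t\lambda)^c .
\]
If $\min(n,m)\ge\lambda^c$, then $\rho(A)\le(2t)^c$.
\end{theorem}

Let us place these theorems among related classifications. Curticapean and Marx \cite{CM} proved that counting copies of a pattern in an arbitrarily large host is tractable exactly for bounded vertex-cover number, assuming $\mathrm{FPT}\ne\#\mathrm{W}[1]$. Curticapean, Dell, and Marx \cite{CDM} reproved this by expanding subgraph counts into homomorphism counts. Two other families that contain the permanent or closely resemble it have been studied under complexity assumptions: immanants \cite{Cur21}, and monomial symmetric polynomials \cite{BCDJ}. For immanants, an unconditional symmetric version of the dichotomy appears in \cite{DPS}. Dwivedi, Pago, and Seppelt \cite{DwPS} developed the connection between symmetric computation and homomorphism polynomials further.

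Our results have three limitations. They say nothing about circuits without symmetry. They do not bound the counting width studied in \cite{DW,DPS}, since we do not construct indistinguishable host graphs. Finally, when one side of the pattern is only polylogarithmic in the other, we do not remove the factor $\lambda$ from Theorem~\ref{th:width}.

\textbf{Large patterns and the homomorphism basis.} If the host is much larger than the pattern, then the relevant homomorphism polynomials are linearly independent. One nonzero coefficient at a graph of large treewidth then proves a lower bound. In our setting the host is no larger than the pattern, and a homomorphism polynomial of large treewidth can equal a combination of others of small treewidth. We have to exclude all possible expansions at once.

The original proof in \cite{CM} does not rely on this basis, and we adopt its plan. That proof fixes all of the pattern except a small part, and then deals with the possibility that the fixed part can be completed in an unintended way. Two of its devices reappear here. First, vertices that can be recognized by their degrees may be deleted; these are examples of the \emph{strong sets} of \cite{CM}, and Lemma~\ref{lem:closure} is our version. Second, a vertex is replaced by a gadget in which its edges can separate in several ways, and these ways are told apart by linear algebra that factors over the gadgets. Our gadgets are weighted by roots of unity. They are related to the construction of Cai, F\"urer, and Immerman \cite{CFI} and to its uses in \cite{DW,Cur24}.

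\textbf{Proof overview.} We partition the rows and columns of the host into cells and prescribe the number of edges between any two cells. Section~\ref{sec:tests} shows that small width forces certain weighted sums over the remaining copies to vanish. The difficulty is that unintended copies might cause these sums to cancel. We use three different arguments to prevent this.

For dense patterns (Section~\ref{sec:dense}), the number of copies is small compared with the number of edges. A polynomial of low degree can therefore single out one configuration. This shows that a pattern of small width is a sparse perturbation of a flat matrix.

For sparse patterns (Section~\ref{sec:sparse}), we use that all copies have the same degree sequence. This bounds the order of vanishing of a certain symmetric polynomial, whereas small width makes that order large. The two arguments together bound $\rho$ by a polynomial in $t$ and $\log nm$.

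It remains to remove the logarithm. Once $\rho$ is known to be small, there are many identical rows and columns, which we use as padding. An extremal argument (Section~\ref{sec:cover}) then shows that only a few vertices can have both many neighbors and many non-neighbors. This bounds the number of distinct rows and columns. In Section~\ref{sec:final}, a second application of the first two arguments finishes the proof.

\section{Preliminaries}

Logarithms are to base $2$, and polynomials have complex coefficients. Rows and columns are both called \emph{lines}. The \emph{degree} of a line is its number of ones. A \emph{cover} of $A$ is a set of lines that contains all ones, and $\tau(A)$ is the minimum size of a cover. The \emph{complement} $\bar A$ exchanges zeros and ones. A matrix without rows or without columns counts as flat, so $\rho(A)\le\min(n,m)$.

\begin{definition}
Let $F$ be a bipartite multigraph with designated row vertices and column vertices. Its \emph{homomorphism polynomial} is
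\[
\homp_F=\sum_\varphi\ \prod_{uv\in E(F)}x_{\varphi(u)\varphi(v)},
\]
where $\varphi$ ranges over all maps sending row vertices to $[n]$ and column vertices to $[m]$. Let $L_t$ be the span of the polynomials $\homp_F$ with $F$ of treewidth at most $t$. The \emph{width} $\wdt(A)$ is the least $t\ge1$ with $\sub_A\in L_t$.
\end{definition}

Parallel edges do not affect treewidth. We often use that a simple graph with $v$ vertices and treewidth at most $t$ has at most $tv$ edges.

\subsection{Operations on patterns}

\begin{lemma}\label{lem:closure}
None of the following operations increases the width:
\begin{enumerate}
\item transposition;
\item complementation;
\item deleting all rows, or all columns, whose degree belongs to a given set of integers, provided that the result is nonempty.
\end{enumerate}
\end{lemma}
\begin{proof}
Transposition is clear. For the other two operations, let $\sub_A\in L_t$.

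Let $\widehat L_t$ consist of the formal power series in variables $z_{ij}$ whose homogeneous components all lie in $L_t$. It is closed under products, since $\homp_F\homp_{F'}$ is the homomorphism polynomial of the disjoint union. Substituting the same univariate power series $f(z_{ij})$ for every $x_{ij}$ maps $L_t$ into $\widehat L_t$, because it replaces each edge by zero or more parallel edges. Furthermore, $\widehat L_t$ contains
\[
\prod_{i,j}(1+z_{ij})=\exp\Bigl(\sum_{r\ge1}\frac{(-1)^{r-1}}r\sum_{i,j}z_{ij}^r\Bigr).
\]
Hence it contains $\sub_{\bar A}(1+z)=\prod_{i,j}(1+z_{ij})\cdot\sub_A(1/(1+z))$, where the substitutions are entrywise. This series is a polynomial, so it lies in $L_t$. Substituting $z_{ij}=x_{ij}-1$ gives $\sub_{\bar A}\in L_t$.

For the third operation, let $A_0$ consist of the $s$ remaining rows, and let $d_{s+1},\dots,d_n$ be the degrees of the deleted rows. Substitute $x_{ij}=y_i$ for $i>s$, and take the coefficient of $\prod_{i>s}y_i^{d_i}$. In a copy of $A$ that contributes to this coefficient, the first $s$ rows form a copy of $A_0$. By symmetry, all copies of $A_0$ occur equally often. Thus we obtain a positive multiple of $\sub_{A_0}$. The same operation turns $\homp_F$ into a linear combination of homomorphism polynomials of subgraphs of $F$.
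\end{proof}

\subsection{From circuits to width}

A circuit has input gates labeled by variables or constants, addition and multiplication gates of unbounded fan-in, and one output gate. It is \emph{symmetric} if, for every $(\pi,\sigma)\in\Sym_n\times\Sym_m$, some automorphism maps the inputs labeled $x_{ij}$ to inputs labeled $x_{\pi(i)\sigma(j)}$. Automorphisms preserve wires, gate types, constants, and the output. The \emph{orbit} of a gate is the set of its images under all these automorphisms.

The next lemma is a quantitative form of one direction of the characterization in \cite{DPS}. The argument, through supports of gates \cite{AD,DW} and Newton's identities, is not new, and we include it to have explicit bounds. It uses the following consequence of \cite[Theorem 5.2B]{DM}. If $n>8$ and $1\le k\le n/4$, then every subgroup of $\Sym_n$ of index less than $\binom nk$ contains all even permutations that fix some set of fewer than $k$ points pointwise.

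\begin{lemma}\label{lem:circuit}
Let $s=\min(n,m)>8$ and $2\le k\le s/4$. If $\sub_A$ has a symmetric circuit in which all orbits are smaller than $\binom sk$, then $\wdt(A)\le4k$.
\end{lemma}
\begin{proof}
Let $S$ be a set of fewer than $k$ rows and fewer than $k$ columns. Consider multigraphs $F$ that contain $S$ as a set of vertices and have a tree decomposition with bags of size at most $4k$, one of which contains $S$. Call a polynomial \emph{$S$-rooted} if it is a linear combination of their homomorphism polynomials, with $\varphi$ required to be the identity on $S$. Gluing along $S$ shows that products of $S$-rooted polynomials are $S$-rooted.

We show by induction that every gate computes an $S$-rooted polynomial for some $S$. This is clear for inputs, so consider an internal gate. The pairs $(\pi,\sigma)$ that extend to an automorphism fixing this gate form a subgroup of index less than $\binom sk$. Apply the quoted theorem to its intersections with $\Sym_n$ and $\Sym_m$. We obtain a set $S$ as above such that the subgroup contains the group $G$ of all pairs of even permutations fixing $S$ pointwise.

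The group $G$ permutes the polynomials $q_1,\dots,q_\ell$ on the incoming wires. Thus $\sum_iq_i^r$ is the sum of the $G$-averages of the $q_i^r$. Suppose that $q_i$ is $S'$-rooted. The alternating groups in $G$ are $k$-transitive. Up to a scalar, averaging $q_i^r$ therefore sums over all injective placements of $S'\setminus S$ outside $S$. Add a bag $S\cup S'$ to the decompositions. By inclusion and exclusion, the sum over injective placements is a linear combination of unrestricted sums in which some vertices of this bag have been identified. Hence the average is $S$-rooted.

All power sums of $q_1,\dots,q_\ell$ are thus $S$-rooted. So is their sum, and by Newton's identities so is their product. Finally, averaging the output over $\Sym_n\times\Sym_m$ leaves it unchanged and removes the roots in the same way.
\end{proof}

\subsection{Nearly flat patterns}

The upper bound extends the usual algorithm for bounded vertex-cover number (see \cite{CM,DPS}).

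\begin{theorem}\label{th:upper}
Every pattern $A$ satisfies $\wdt(A)\le\rho(A)+1$, and $\sub_A$ has a symmetric circuit of size $(n+m)^{2^{O(\rho(A)+1)}}$.
\end{theorem}
\begin{proof}
After transposing if necessary, there are sets $R$ of rows and $C$ of columns with $|R|+|C|=\rho(A)$ such that every row outside $R$ is constant outside $C$. The \emph{type} $(S,b)$ of such a row consists of the set $S\subseteq C$ of its ones in $C$ and its constant value $b$. The type of a column outside $C$ is the set $S\subseteq R$ of its ones in $R$. Let $n_{S,b}$ and $m_S$ count the lines of each type.

Fix injections $\alpha:R\to[n]$ and $\beta:C\to[m]$, and let $I$ and $J$ be the complements of their images. With new variables $u_{S,b}$ and $v_S$, consider
\[
\prod_{a\in R,\,c\in C}x_{\alpha(a)\beta(c)}^{A_{ac}}\cdot
\prod_{i\in I}\Bigl(\sum_{S,b}u_{S,b}\prod_{c\in S}x_{i\beta(c)}\prod_{j\in J}x_{ij}^b\Bigr)\cdot
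\prod_{j\in J}\Bigl(\sum_Sv_S\prod_{a\in S}x_{\alpha(a)j}\Bigr).
\]
The coefficient of $\prod u_{S,b}^{n_{S,b}}\prod v_S^{m_S}$ enumerates the placements of the remaining lines. Summing it over $\alpha$ and $\beta$ gives a positive multiple of $\sub_A$. The coefficient can be interpolated from the values at all points with coordinates in $\{0,\dots,n+m\}$. The resulting circuit is symmetric and has the stated size.

To bound the width, use Newton's identities to express the products over $I$ and $J$ by power sums. Write each sum over $I$ or $J$ as a sum over all rows or columns minus the omitted terms. Remove the injectivity of $\alpha$ and $\beta$ by inclusion and exclusion. Each multigraph in the resulting expansion has a star forest as its underlying graph once at most $\rho(A)$ vertices are deleted.
\end{proof}

\section{Cells and marks}\label{sec:tests}

We now construct linear functionals that vanish on $L_t$. They assign the same weight to all lines of a cell, except for a root of unity. These roots make a vertex of $F$ contribute zero unless it collects the right number of marked edges.

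\begin{definition}
A \emph{layout} is a partition of the row indices and a partition of the column indices. The parts are called \emph{cells}, and a line that forms a cell by itself is \emph{pinned}. A \emph{block} is the product of a row cell and a column cell. The \emph{profile} of a matrix lists the sum of its entries in every block.

Some cells of size at least two are declared \emph{active}. For each active cell $U$, we fix a bijection $\chi$ from $U$ to the $|U|$-th roots of unity. For an active row cell $U$ and an active column cell $V$, the \emph{mark} of a matrix $B$ is
\[
M_{UV}(B)=\sum_{i\in U,\ j\in V}\chi(i)\chi(j)B_{ij}.
\]
\end{definition}

\begin{lemma}\label{lem:test}
Let $\wdt(A)\le t$, and let $Q$ be a set of blocks between active cells, viewed as a simple bipartite graph on these cells. Let $h(B)$ depend only on the profile of $B$, and let $p(B)$ be a polynomial in the entries of $B$. Then
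\[
\sum_{B\text{ copy of }A}h(B)\,p(B)\prod_{UV\in Q}M_{UV}(B)=0
\]
in each of the following cases:
\begin{enumerate}
\item All active cells have size $N\ge4t$, and $\deg p<|Q|/(4t)$.
\item We have $p=1$, each active cell $U$ has degree $|U|$ in $Q$, and $Q$ has treewidth greater than $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(B)$ be the summand, defined for all matrices of nonnegative integers. Consider the linear functional that sends the monomial $\prod x_{ij}^{B_{ij}}$ to $g(B)$. It suffices to show that it vanishes on $\homp_F$ for every $F$ of treewidth at most $t$. Its value there is $\sum_\varphi g(B_\varphi)$, where $B_\varphi$ counts the edges of $F$ mapped to each entry. We may assume that $p$ is a monomial.

Split this sum according to the cell that receives each vertex of $F$. This fixes the profile and hence the value of $h$. Each factor $M_{UV}(B_\varphi)$ is a sum over the edges of $F$ between $U$ and $V$. Expand the product, and call the chosen edges \emph{marked}. They lie in different blocks, so they form a simple subgraph $F'$ of $F$ with $|Q|$ edges. Likewise, each variable in $p$ chooses an edge of $F$ and prescribes the images of its endpoints.

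In each term of the expansion, the sum over the positions within the cells factors over the vertices of $F$. A vertex in an active cell $U$ with $d$ marked edges and no prescribed image contributes $\sum_{i\in U}\chi(i)^d$. This is zero unless $|U|$ divides $d$.

In the first case, $F'$ has at least $|Q|/t$ vertices. At most $2|Q|/N\le|Q|/(2t)$ of them have degree at least $N$, and fewer than $|Q|/(2t)$ have a prescribed image. Hence some vertex contributes zero.

In the second case, a term can be nonzero only if all marked edges at each active cell share their endpoint in that cell. Then $F'$ is isomorphic to $Q$, which contradicts the treewidth of $F$.
\end{proof}

\section{Dense patterns}\label{sec:dense}

This section shows that a pattern of small width differs from a flat matrix in a sparse set of entries. A quadruple $(a,a',c,c')$ of two rows and two columns is a \emph{switch} if
\[
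A_{ac}-A_{ac'}-A_{a'c}+A_{a'c'}\ne0 .
\]
Many switches yield a large set $Q$ of blocks with nonzero marks. Then Lemma~\ref{lem:test}(1) permits a polynomial $p$ whose degree is large enough to eliminate all unintended configurations.

\begin{lemma}\label{lem:switch}
Let $\wdt(A)\le t$, and suppose that $A$ has at most $2^\lambda$ distinct rows and at most $2^\lambda$ distinct columns, where $\lambda\ge1$. Put $\Lambda=2^{12}t^3\lambda$. Then every $s\times s$ submatrix of $A$ has at most $\Lambda s^3$ switches.
\end{lemma}
\begin{proof}
Choose a prime $N$ with $4t\le N\le8t$. For $s\le N$ the bound is trivial, so let $s>N$. Let $\eta$ be the probability that two distinct random rows and two distinct random columns of the submatrix form a switch. It suffices to prove $\eta\le\Lambda/s$.

Add $N-1$ further random rows and $N-1$ further random columns to such a random choice. Keeping only one of the first two rows and one of the first two columns gives four uniformly random $N\times N$ submatrices. If we started from a switch, then the alternating sum of their four totals is $\pm1$ or $\pm2$. Hence a random $N\times N$ submatrix has a total not divisible by $N$ with probability at least $\eta/4$.

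Let $k=\lfloor s/N\rfloor\ge s/(2N)$. By averaging, there are $k$ row cells and $k$ column cells of size $N$ such that the set $Q$ of blocks between them whose sum is not divisible by $N$ satisfies $|Q|\ge\eta k^2/4$. Make these cells active and pin all other lines. Let $h$ indicate that a matrix has the same profile as $A$.

If $h(B)=1$, then all marks $M_{UV}(B)$ with $UV\in Q$ are nonzero. Indeed, for a primitive $N$-th root of unity $\omega$, such a mark has the form $\sum_{r=0}^{N-1}b_r\omega^r$ with integers $b_r$ whose sum is not divisible by $N$. As $N$ is prime, it could vanish only if all $b_r$ were equal.

Consider the restrictions to the active lines of all copies $B$ with $h(B)=1$. There are at most $2^{2kN\lambda}$ of them, since a restriction is determined by which of the distinct lines of $A$ occupies each active position. We apply the standard halving argument. While several restrictions remain, choose an entry on which they disagree, and keep those with its less frequent value. After $r\le2kN\lambda$ steps, a single restriction $W$ remains. Let $p$ be the product of the $r$ corresponding factors $B_{ij}$ or $1-B_{ij}$.

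The sum in Lemma~\ref{lem:test} is now a positive multiple of $\prod_{UV\in Q}M_{UV}(W)$, which is nonzero. Therefore
\[
2kN\lambda\ge r\ge\frac{|Q|}{4t}\ge\frac{\eta k^2}{16t},
\]
and $\eta\le32tN\lambda/k\le64tN^2\lambda/s\le\Lambda/s$.
\end{proof}

\begin{definition}
A $0/1$ matrix is \emph{$K$-sparse} if, for every $s$, each submatrix with at most $s$ rows and at most $s$ columns contains at most $Ks$ ones.

The \emph{row normal form} $A^{\mathrm r}$ is obtained by complementing every row of $A$ that has more than $m/2$ ones. Its two \emph{parts} are the submatrices formed by the complemented rows and by the unchanged rows. The \emph{column normal form} $A^{\mathrm c}$ and its parts are defined in the same way.
\end{definition}

By Lemma~\ref{lem:closure}, every nonempty part has width at most $\wdt(A)$. Deleting a cover of a normal form from $A$ leaves a flat matrix, so
\begin{equation}\label{eq:rho}
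\rho(A)\le\min\{\tau(A^{\mathrm r}),\tau(A^{\mathrm c})\}.
\end{equation}

\begin{lemma}\label{lem:structure}
Under the assumptions of Lemma~\ref{lem:switch}, at least one of $A^{\mathrm r}$ and $A^{\mathrm c}$ is $K$-sparse for some $K=O(t^3\lambda)$.
\end{lemma}
\begin{proof}
Let $K_0=\lceil1000\Lambda\rceil$ and $K=100K_0$. We may assume that $\min(n,m)\ge K$, as otherwise every $n\times m$ pattern is $K$-sparse. Let $p_a$, $q_c$, and $\bar p$ be the densities of ones in row $a$, in column $c$, and in $A$. Let $D$ be the set of entries $(a,c)$ with
\[
|A_{ac}-p_a-q_c+\bar p|\ge1/10 .
\]

\begin{claim}
The indicator matrix of $D$ is $K_0$-sparse.
\end{claim}
\begin{proof}
Let $\delta(a,c)$ be the probability that $(a,a',c,c')$ is a switch for a random row $a'$ and a random column $c'$. The expected alternating sum of this quadruple is $A_{ac}-p_a-q_c+\bar p$. Hence $\delta(a,c)\ge1/20$ on $D$.

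Let $s\le s_0:=\lfloor\min(n,m)/2\rfloor$, and fix a set $S$ of $s$ rows and a set $T$ of $s$ columns. Choose a set $S'$ of $s$ rows and a set $T'$ of $s$ columns uniformly at random. The expected number of switches in $S\times S'\times T\times T'$ is $s^2\sum_{a\in S,c\in T}\delta(a,c)$. These switches lie in a $2s\times2s$ submatrix, so there are at most $8\Lambda s^3$ of them. Thus $S\times T$ contains at most $160\Lambda s$ entries of $D$.

For $s>s_0$, a submatrix with at most $s$ rows and at most $s$ columns can be tiled by $3\lceil s/s_0\rceil\le6s/s_0$ submatrices with at most $s_0$ rows and columns. It therefore contains at most $960\Lambda s$ entries of $D$.
\end{proof}

Let $S_1$ and $S_2$ consist of the $5K_0$ rows of highest and of lowest density, respectively. Define sets $T_1$ and $T_2$ of columns likewise. Choose $a\in S_1$, $a'\in S_2$, $c\in T_1$, and $c'\in T_2$ at random. By the claim, each of the four entries lies in $D$ with probability at most $1/5$, so some choice avoids $D$. If both $p_a-p_{a'}$ and $q_c-q_{c'}$ exceeded $1/5$, we would have $A_{ac}>A_{a'c}>A_{a'c'}$. This is impossible in a $0/1$ matrix. By symmetry, assume $q_c-q_{c'}\le1/5$.

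The densities of the columns outside $T_1\cup T_2$ then lie in an interval of length $1/5$. The number $\bar p$ is the average column density, and $|T_1\cup T_2|\le m/10$. Hence $|q_j-\bar p|\le3/10$ for every column $j\notin T_1\cup T_2$. For such a column and $(i,j)\notin D$, we get $|A_{ij}-p_i|<4/10$, and so $A^{\mathrm r}_{ij}=0$. All ones of $A^{\mathrm r}$ therefore lie in $D$ or in $10K_0$ columns, which makes $A^{\mathrm r}$ an $11K_0$-sparse matrix.
\end{proof}

\section{Sparse patterns}\label{sec:sparse}

For a sparse pattern there are too few edges to isolate one configuration. Here we keep all copies with a given profile and use only a bound on their degrees. The relevant change of basis, from monomials to elementary symmetric polynomials, acts on each cell separately.

\begin{lemma}\label{lem:order}
Let $\wdt(A)\le t$, fix a layout, and let $b$ be the number of blocks with nonzero sum in $A$. For each cell $U$, let $d_U$ bound the degrees of the lines in $U$ in all copies that have the same profile as $A$. Then $b\le t\sum_Ud_U$.
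\end{lemma}
\begin{proof}
Introduce a variable $y_i$ for every row, $y'_j$ for every column, and $s_{UV}$ for every block. Substitute $x_{ij}=s_{UV}y_iy'_j$ for $i\in U$ and $j\in V$. Then take the coefficient of the monomial in the $s_{UV}$ whose exponents form the profile of $A$.

From $\sub_A$ we obtain a polynomial $P$ that enumerates the degree sequences of the copies with this profile. It is nonzero and symmetric in the variables of each cell. Such polynomials form a polynomial ring, freely generated by the elementary symmetric polynomials of the cells. Let $\mathfrak m$ be the ideal of this ring generated by them.

A symmetric polynomial of degree at most $d$ in each variable has total degree at most $d$ in the elementary symmetric polynomials. Applying this to every cell shows that $P$ has total degree at most $d^*=\sum_Ud_U$ in the generators. Hence $P\notin\mathfrak m^{d^*+1}$.

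From $\homp_F$ we obtain a sum over the assignments of the vertices of $F$ to cells that produce the profile of $A$. Each term is a product over the vertices, where a vertex of degree $d$ contributes the $d$-th power sum of its cell. For $d>0$, this factor lies in $\mathfrak m$. If there is such an assignment, then $F$ has at least $b$ pairwise non-parallel edges. For $F$ of treewidth at most $t$, it thus has at least $b/t$ non-isolated vertices. It follows that $P\in\mathfrak m^{\lceil b/t\rceil}$, and so $b/t\le d^*$.
\end{proof}

We apply this to a random layout in which the lines of a cell have similar degrees.

\begin{lemma}\label{lem:edges}
Let $A$ be $K$-sparse with $K\ge1$, and let $\wdt(A)\le t$. If $A$ has $e\ge1$ ones and maximum degree $\Delta$, then $e\le2^{13}Kt^2(1+\log\Delta)\Delta$.
\end{lemma}
\begin{proof}
Let $N=32t$. Divide the nonzero rows into \emph{classes}, where class $i$ holds the rows with degree in $[2^i,2^{i+1})$. Do the same for the columns. Split every class $Y$ into $\lceil|Y|/N\rceil$ cells by assigning its lines independently and uniformly at random, and discard empty cells. The zero rows and the zero columns form two further cells.

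Consider a copy with the same profile as $A$. For every $i$, the rows in the cells of classes $i,i+1,\dots$ have the largest total degree possible for a set of that many rows. They are therefore exactly the rows of degree at least $2^i$. The same holds for columns. We may thus take $d_U=2^{i+1}$ for the cells of class $i$, and $d_U=0$ for the cells of zero lines. This gives
\begin{equation}\label{eq:order}
\sum_Ud_U\le2\Bigl(\frac{2e}N+4\Delta\Bigr)=\frac e{8t}+8\Delta .
\end{equation}

Next we define a set $X$ of exceptional lines. If a class has size at most $KN^2$, put all its lines into $X$. For a larger class $Y$, put into $X$ every line on the opposite side that has more than $|Y|/N$ ones in $Y$. If there are $x>0$ such lines, then sparsity gives $x|Y|/N<K\max(x,|Y|)$, which implies $x<KN$. Hence $|X|\le2(1+\log\Delta)KN^2$.

Consider a one that is not covered by $X$, with its row in class $Y$ and its column in class $Z$. We bound the expected number of other ones in its block. Those in the same row contribute at most $(|Z|/N)(N/|Z|)=1$, and so do those in the same column. The remaining ones contribute at most
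\[
K\max(|Y|,|Z|)\cdot\frac{N^2}{|Y||Z|}\le1 .
\]
Thus the sum of its block has expectation at most $4$. By Jensen's inequality, the reciprocal of that sum has expectation at least $1/4$.

Summing these reciprocals over all ones counts the nonzero blocks. Some layout therefore has at least $(e-|X|\Delta)/4$ nonzero blocks. Lemma~\ref{lem:order} and \eqref{eq:order} now give $e\le(2|X|+64t)\Delta$, which implies the statement.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $A$ be $K$-sparse with $K\ge1$, let $\wdt(A)\le t$, and let $\theta\ge2$. If $A$ has $z$ lines of degree at least $\theta$, then
\[
\tau(A)\le z+(2tK\log\theta)^{O(1)} .
\]
\end{lemma}
\begin{proof}
Delete the rows of degree at least $\theta$, and then the columns that still have degree at least $\theta$. Put $\gamma=2^{13}Kt^2(1+\log\theta)$. While ones remain, choose a side containing a line of the current maximum degree $\Delta$, and delete all lines of degree $\Delta$ on that side.

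These steps preserve sparsity and, by Lemma~\ref{lem:closure}, the bound on the width. Lemma~\ref{lem:edges} thus gives $e\le\gamma\Delta$ for the current number $e$ of ones. Each step deletes at most $e/\Delta\le\gamma$ lines and at least a $1/\gamma$ fraction of the ones. We start with at most $\gamma\theta$ ones, so there are at most $1+\gamma\ln(\gamma\theta)$ steps. The deleted lines form a cover.
\end{proof}

\section{Patterns with a small cover}\label{sec:cover}

The bounds so far depend on the number of distinct lines and on the largest degrees. To control both, we show that a pattern with a small cover has few rows with many ones and many zeros. Each such row can be placed in a cell with zero rows only, so that all marks of the cell fall on it. Unintended copies still occur, because other rows can take its place. We handle them by comparing leading terms.

For $t\ge1$ and $\kappa\ge2$, define
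\[
k=t+2,\qquad w=k(k-1),\qquad R=(\kappa+\kappa^2)^k,\qquad\theta(t,\kappa)=\kappa+2^kRw .
\]
Note that $\log\theta(t,\kappa)=O(t\log\kappa)$.

\begin{lemma}\label{lem:hubs}
Suppose that $\wdt(A)\le t$, that $\tau(A)\le\kappa$, and that $A$ has at least $\kappa+\kappa^2+t(t+2)$ rows. Then at most $t+1$ rows have both at least $\theta(t,\kappa)$ ones and at least $\theta(t,\kappa)$ zeros.
\end{lemma}
\begin{proof}
Suppose that there are $k$ such rows, and call them \emph{hubs}. Fix a cover of size at most $\kappa$. Every column of degree greater than $\kappa$ belongs to it. Delete these columns, using Lemma~\ref{lem:closure}, and let $A$ and $m$ now refer to the result. At most $\kappa+\kappa^2$ rows are nonzero, so at least $t(t+2)=k(k-2)$ rows are zero. Every hub still has at least $2^kRw$ ones and at least $2^kRw$ zeros.

Choose active row cells $U_1,\dots,U_k$ of size $k-1$. For every $1\le i<j\le k$, choose an active column cell $V_{ij}$ of size two. Pin all other lines. Let $Q$ join $V_{ij}$ to $U_i$ and $U_j$. This graph is a subdivision of $K_k$ and has treewidth $t+1$, so Lemma~\ref{lem:test}(2) applies.

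Call a copy \emph{regular} if each $U_i$ contains exactly one nonzero row. This can be read from the profile: it means that every $U_i$ has positive total degree and that all but $k$ of the nonzero rows are pinned. In a regular copy, the \emph{type} $T\in\{0,1\}^k$ of a column records its sums over $U_1,\dots,U_k$. The profile determines the type of every pinned column.

Suppose that the two columns of $V_{ij}$, with $\chi$-values $1$ and $-1$, have types $T$ and $T'$. The mark of the block $U_iV_{ij}$ is then $\zeta_i(T_i-T'_i)$, where $\zeta_i$ is the $\chi$-value of the nonzero row in $U_i$. The cell $U_i$ has $k-1$ marks and $\zeta_i^{k-1}=1$, so the factors $\zeta_i$ disappear from the product of all marks.

Introduce a variable $y_T$ for every type, write $\partial_T=\partial/\partial y_T$, and let
\[
\Omega=\prod_{i<j}\Omega_{ij},\qquad
\Omega_{ij}=\sum_{T,T'}(T_i-T'_i)(T_j-T'_j)\,\partial_T\partial_{T'} .
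\]
These operators are variants of Cayley's $\Omega$-process. For a row permutation that gives a regular copy, let the vector $\mu$ count the columns of each type. Let $P$ be the sum of the monomials $y^\mu$ over all these row permutations. The vector $\mu$ depends only on the nonzero rows placed in $U_1,\dots,U_k$, so $P$ has at most $R$ distinct monomials.

\begin{claim}
$\Omega P=0$.
\end{claim}
\begin{proof}
Fix a vector $\nu$. Let $h$ indicate that a copy is regular and has $\nu_T$ pinned columns of each type $T$. We evaluate the sum in Lemma~\ref{lem:test} over all pairs of row and column permutations, which only multiplies it by a positive number.

Fix a row permutation with vector $\mu$. The coefficient in $\partial_{T^1}\cdots\partial_{T^w}y^\mu$ counts the ways of filling the $w$ active positions with distinct columns of types $T^1,\dots,T^w$. Its exponent records the types of the remaining columns. The column permutations therefore contribute $(m-w)!$ times the coefficient of $y^\nu$ in $\Omega y^\mu$. Summing over the row permutations shows that $y^\nu$ has coefficient zero in $\Omega P$.
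\end{proof}

We now show that $\Omega P\ne0$. Let $y^{\mu^0}$ be a monomial of $P$ obtained by placing the $k$ hubs in the $k$ cells. Call a type $T$ \emph{frequent} if $\mu^0_T\ge Rw$, and \emph{rare} otherwise. By the pigeonhole principle, each coordinate takes both values on frequent types.

It follows that, for all $i<j$, some two frequent types differ in both coordinates $i$ and $j$. To see this, take two that differ in coordinate $i$. If they agree in coordinate $j$, then a frequent type with the other value there differs from one of them in both coordinates. Consequently, each $\Omega_{ij}$ remains a nonzero polynomial in the $\partial_T$ when all rare $\partial_T$ are set to zero. The product $\Omega^0$ of these polynomials is nonzero and homogeneous of degree $w$.

Join two exponent vectors of $P$ if they differ by at most $w$ in every coordinate. Let $P_0$ be the part of $P$ supported on the connected component of $\mu^0$. The polynomials $\Omega P_0$ and $\Omega(P-P_0)$ have no monomial in common, so it suffices to prove $\Omega P_0\ne0$. The component has at most $R$ elements. Hence every monomial of $P_0$ has exponent at least $w$ in every frequent variable.

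Let $P_1$ be the part of $P_0$ of highest total degree in the rare variables. The part of $\Omega P_0$ of that degree in the rare variables is $\Omega^0P_1$. In a lexicographic order, let $y^\mu$ be the largest monomial of $P_1$, and let $\partial^\beta$ be the smallest monomial of $\Omega^0$. Then $\partial^\beta y^\mu$ is a nonzero multiple of $y^{\mu-\beta}$, and no other pair of monomials produces $y^{\mu-\beta}$. Thus $\Omega^0P_1\ne0$, contradicting the claim.
\end{proof}

\section{Arbitrary patterns}\label{sec:final}

We first transfer Lemma~\ref{lem:hubs} from $A$ to its normal forms. The following lemma has an obvious counterpart for $A^{\mathrm c}$.

\begin{lemma}\label{lem:few}
Suppose that $\wdt(A)\le t$, that $\tau(A^{\mathrm r})\le\kappa$ with $\kappa\ge2$, and that $\min(n,m)\ge10(\kappa+t)^2$. Let $\theta=\theta(t,\kappa)$.
\begin{enumerate}
\item At most $t+1$ rows of $A^{\mathrm r}$ have degree at least $\theta$.
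\item In each part of $A^{\mathrm r}$, at most $t+1$ columns have both at least $\theta$ ones and at least $\theta$ zeros.
\item The pattern $A$ has at most $2^{O(t\log\kappa)}$ distinct rows and distinct columns.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a cover of $A^{\mathrm r}$ of size at most $\kappa$.

(1) We have to count the rows of $A$ with at least $\theta$ ones and at least $\theta$ zeros. This number is unchanged by complementing $A$. Every row outside $X$ is constant on the columns outside $X$, so we may assume that this constant is zero for at least $(n-\kappa)/2$ rows. Delete all rows with at most $\kappa$ zeros. The result is covered by $X$ and has width at most $t$. It retains these $(n-\kappa)/2$ rows and all the rows to be counted, so Lemma~\ref{lem:hubs} applies.

(2) Each nonempty part has width at most $t$, is covered by $X$, and has $m$ columns. Apply Lemma~\ref{lem:hubs} to its transpose.

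(3) Call the at most $t+1$ rows from (1) and the at most $2t+2$ columns from (2) \emph{exceptional}. At most $\kappa+\kappa\theta$ columns belong to $X$ or have a one in a non-exceptional row of $A^{\mathrm r}$. Every other column is determined by its entries in the exceptional rows. Hence there are at most $\kappa+\kappa\theta+2^{t+1}$ distinct columns.

Within each part, every non-exceptional column of $X$ takes one value on all but fewer than $\theta$ rows. At most $\kappa+2\kappa\theta$ rows belong to $X$ or deviate from one of these values. Every other row is determined by its part and its entries in the exceptional columns. Hence there are at most $\kappa+2\kappa\theta+2^{2t+3}$ distinct rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:width}]
The inequality $t-1\le\rho(A)$ is part of Theorem~\ref{th:upper}.

The pattern has at most $2^\lambda$ rows and columns. By Lemma~\ref{lem:structure}, one of its normal forms is $O(t^3\lambda)$-sparse. Apply Lemma~\ref{lem:sparse} with $\theta=n+m$ to both parts of this normal form. We obtain
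\[
\kappa_1:=\max\bigl\{2,\min\{\tau(A^{\mathrm r}),\tau(A^{\mathrm c})\}\bigr\}\le(2t\lambda)^{O(1)} .
\]
Together with \eqref{eq:rho}, this proves the general upper bound on $\rho(A)$.

For the last statement, let $c_1$ be a sufficiently large absolute constant, and assume $\min(n,m)\ge\lambda^{2c_1}$. If $\min(n,m)<(2t\lambda)^{c_1}$, then $\lambda<2t$, and so $\rho(A)\le\min(n,m)<(2t)^{2c_1}$. We may therefore assume that $\min(n,m)\ge(2t\lambda)^{c_1}$.

Then Lemma~\ref{lem:few} applies with $\kappa_1$, and $A$ has at most $2^{O(t\log\kappa_1)}$ distinct rows and columns. We use Lemma~\ref{lem:structure} again with this improved bound. After transposing if necessary, $A^{\mathrm r}$ is $K$-sparse for some $K=O(t^4\log\kappa_1)$ with $K\ge1$. Let $\kappa=\max\{2,\tau(A^{\mathrm r})\}$, so that $\kappa\ge\kappa_1$. Lemma~\ref{lem:sparse} with $\theta=n+m$ gives $\kappa\le(2t\lambda)^{O(1)}$, with an exponent that does not depend on $c_1$. Thus Lemma~\ref{lem:few} also applies with $\kappa$.

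Let $\theta=\theta(t,\kappa)$ and $\theta'=2\theta+2K$. Consider a part of $A^{\mathrm r}$ with $n'$ rows. We count its lines of degree at least $\theta'$. By Lemma~\ref{lem:few}, they include at most $t+1$ rows, and at most $t+1$ columns with at least $\theta$ zeros. Suppose that they include $x>0$ further columns. Then $n'\ge\theta'>2K$, and each of these columns has more than $n'/2$ ones. Sparsity gives $xn'/2<K\max(x,n')$, which implies $x<2K$.

Each part thus has at most $2t+2+2K$ lines of degree at least $\theta'$. Since $K=O(t^4\log\kappa)$ and $\log\theta'=O(t\log\kappa)$, Lemma~\ref{lem:sparse} yields
\[
\kappa\le(2t\log\kappa)^{O(1)} .
\]
This implies $\kappa\le(2t)^{O(1)}$, and \eqref{eq:rho} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $A$ be an $n\times n$ pattern for which $\rho=\rho(A)$ is sufficiently large. As $n\ge\rho$, the condition $n\ge\lambda^c$ of Theorem~\ref{th:width} holds, and so $\wdt(A)\ge\rho^{1/c}/2$.

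Let $k=\lfloor\rho^{1/c}/9\rfloor$. Then $2\le k\le\min(\sqrt n,n/4)$ and $4k<\wdt(A)$. By Lemma~\ref{lem:circuit}, every symmetric circuit for $\sub_A$ has an orbit of size at least
\[
\binom nk\ge(n/k)^k\ge n^{k/2}\ge n^{\rho^\varepsilon}
\]
for a suitable absolute constant $\varepsilon>0$. This proves the lower bound and shows that (2) implies (4). The bound on the width shows that (3) implies (4). Theorem~\ref{th:upper} shows that (4) implies (1) and (3). Finally, (1) implies (2), because an orbit is no larger than the circuit.
\end{proof}

\end{document}
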